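\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[small]{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\val}{\operatorname{val}}

\title{\bf Maximin Share Allocations with Few Item Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many distinct item values an additive instance can use while still admitting an allocation that gives every agent her maximin share (MMS). Such allocations are known to exist for two values and for certain special sets of three or more values. We prove existence for an arbitrary common set of three positive values, together with zero, under one condition: for all but one of the three values, the agents agree on how many goods are worth at least that value. They need not agree on which goods these are. With $k\ge3$ positive values, the same condition ensures that at most $k-3$ agents miss their MMS, each by less than the largest item value. Exact MMS can fail at $k=5$, as we show with four agents and sixteen goods. Our rounding method also extends the existence theorem for personalized bivalued valuations to a class of instances with zero-valued goods. All our algorithms run in polynomial time for fixed $k$. The case of three values with no condition on the counts remains open.
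\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, a proportional share may be out of reach for some of them. \citet{budish2011} proposed a benchmark that takes indivisibility into account. An agent's \emph{maximin share} (MMS) is the largest $t$ such that the goods can be split into $n$ bundles, each worth at least $t$ to her. Even for additive valuations, it may be impossible to give all agents their maximin shares at once \citep{kurokawa2018}. It is therefore natural to ask which restrictions on the valuations restore existence.

A basic restriction limits the number of values that a single good can take, as happens when agents rate the goods on a short scale. Two values are understood: MMS allocations exist whether the two values are common to all agents \citep{feige2022} or chosen by each agent separately \citep{zhang2026}. \citet[Open Problem~6]{amanatidis2023} ask what happens with a few more values. The positive answers we know of depend on arithmetic relations among the values. They cover $\{0,1,2\}$ \citep{amanatidis2017}, weakly lexicographic valuations \citep{ebadian2022}, and the sets $\{0,1,d,d+1\}$, $\{0,1,2,2e\}$ and $\{0,1,2,3,4\}$ with lexicographic classes placed above them \citep{teh2026}. The last of these results rests on two partition properties, one of which already fails for the values $\{1,3,5\}$.

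Can exact MMS be guaranteed beyond two values when the values themselves are arbitrary? And how few values suffice for a counterexample?

\subsection{Our Results}

Suppose that all singleton values lie in a common set $\{0,w_1,\dots,w_k\}$ with $w_1>\dots>w_k>0$. We call the number of goods that an agent values at $w_\ell$ or more her \emph{$\ell$-th boundary}. An instance has \emph{at most one free boundary} if at least $k-1$ of the $k$ boundaries are the same for all agents. The remaining boundary may be different for every agent, and the agents may rank the goods in unrelated ways.

Our main result, Theorem~\ref{thm:main}, shows that such an instance has an MMS allocation whenever $k\le3$. The values can be any real numbers. In particular, for any three values $a>b>c\ge0$, an MMS allocation exists if the agents have equally many goods of value $a$, or equally many goods of value $c$. This is the situation on a three-level ballot that prescribes how often the top rating, or the bottom rating, is to be used. For $k>3$, the theorem gives an allocation in which at most $k-3$ agents miss their MMS, regardless of the numbers of agents and goods. Each of these agents misses it by less than $w_1$.

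Some bound on $k$ is needed for exactness. Theorem~\ref{thm:five} gives an instance with five values and one free boundary that has no MMS allocation. It has four agents and four kinds of goods, and its two valuations differ only in the value of one kind. We are not aware of a published counterexample over so few values. Among instances with one free boundary, only $k=4$ is left undecided.

Theorem~\ref{thm:personal} concerns personalized values $\{0,b_i,a_i\}$. It gives an MMS allocation provided that every agent with a zero-valued good has at least as many top-valued goods as any other agent. Without zeros the condition is vacuous, and we obtain a short proof of the theorem of \citet{zhang2026} for goods. Both existence results persist when lexicographic classes of common sizes are added on top (Corollary~\ref{cor:lex}).

The algorithms choose fractional combinations of bundles from MMS partitions by linear programming. A single agent with a fractional choice can be rounded up at no cost to anyone, and a program with two inequalities leaves at most one such agent. The difficulty is that a free boundary contributes one inequality for every position it takes. We remove all of these inequalities by a dichotomy. If an agent's free boundary is close to that of an agent with a larger share, she can use that agent's partition. If it is far away, the two agents never compete for goods of the class in question. The first step is where common values are used.

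These results fall short of a full answer for three values. We do not know whether an MMS allocation exists when two boundaries vary arbitrarily. Our domain is also incomparable with that of \citet{teh2026}, who restricts the values but not the counts.

\subsection{Related Work}

For unrestricted additive valuations, \citet{huangzhou2025} guarantee $7/9$ of the MMS. The achievable fraction tends to one as the number of agents grows \citep{feigegrinberg2026,lin2026}. In the other direction, \citet{feigesapirtauber2021} rule out any fraction above $39/40$, and \citet{ezragarbuz2026} lower this bound to $20/21$. Our counterexample follows a design going back to \citet{kurokawa2018}: large weights restrict the possible partitions, and small perturbations decide who accepts which bundle. It is built to use few values, and its approximation gap is small. The five bundles in it were modeled on the five-point lattice configurations classified by \citet{blancosantos2016}; the proof does not use that classification.

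The closest positive results are those of \citet{feige2022}, \citet{teh2026} and \citet{zhang2026}. The first two remove one agent and one bundle at a time while preserving the other agents' shares. Zhang instead constructs $n$ candidate allocations from a vertex of a transportation polytope and shows that one of them is feasible. In Section~\ref{sec:personal} we borrow his device of charging an agent for the \emph{fraction} of her preferred goods that she receives. We apply it directly to the bundles of MMS partitions, which avoids the candidate allocations and the flow rounding.

We use the reduction to ordered instances of \citet{bouveret2016}, in the form given by \citet{barman2020}. Bounding the number of fractional agents at a vertex is a standard method, as in \citet{lenstra1990}. The new ingredient is the grouping in Section~\ref{sec:algorithm}, which disposes of the free boundary before any rounding takes place.

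\section{Preliminaries}\label{sec:preliminaries}

There are $n$ agents and $m\ge1$ goods. We write $[j]=\{1,\dots,j\}$ and $[0]=\varnothing$. Agent $i\in[n]$ has a nonnegative additive valuation $v_i$. For a set $U$ of goods, $\MMS_j(v_i,U)$ is the maximum, over all partitions of $U$ into $j$ bundles, of the least value of a bundle. Her maximin share $\mu_i$ is obtained by taking $j=n$ and letting $U$ be the set of all goods. A partition that attains $\mu_i$ is an \emph{MMS partition}. An \emph{MMS allocation} is a partition $(A_1,\dots,A_n)$ of the goods with $v_i(A_i)\ge\mu_i$ for all $i$.

\paragraph{The valuation domain.}
Agent $i$ has \emph{levels} $w_{i,1}>\dots>w_{i,k}>0$, and she values each good at one of her levels or at zero. A level need not be used. Her \emph{boundaries} are
\[
 p_{i,\ell}=\#\{g: v_i(g)\ge w_{i,\ell}\}\qquad(\ell\in[k]),
\]
and we put $p_{i,0}=0$ and $w_{i,k+1}=0$.

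\begin{definition}[Free boundary]\label{def:free}
An instance has \emph{$k$ common values} if $w_{i,\ell}=w_\ell$ for all $i\in[n]$ and $\ell\in[k]$. It has \emph{at most one free boundary} if there is an index $f\in[k]$ such that $p_{i,\ell}$ does not depend on $i$ for any $\ell\ne f$. We then write $p_\ell$ for these common boundaries.
\end{definition}

\paragraph{Ordered instances.}
Replace the goods by $[m]$, and let each agent value good $j$ at her $j$-th largest singleton value. This changes neither her boundaries nor her MMS. Any allocation of the new instance yields an allocation of the original one in which no agent is worse off \citep{bouveret2016,barman2020}: for $j=1,\dots,m$, the owner of good $j$ picks her favorite among the original goods still available. From now on we assume that the instance is ordered in this way. Then
\begin{equation}\label{eq:layers}
 v_i(S)=\sum_{\ell=1}^k (w_{i,\ell}-w_{i,\ell+1})\,\bigl|S\cap[p_{i,\ell}]\bigr| .
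\end{equation}

\paragraph{Requests.}
A \emph{request} is a real vector $r=(r_1,\dots,r_k)$ with $0\le r_1\le\dots\le r_k$; we put $r_0=0$. When agent $i$ makes this request, she asks for at least $r_\ell$ goods from $[p_{i,\ell}]$ for every $\ell$. Its \emph{value} to her is
\[
 \val_i(r)=\sum_{\ell=1}^k (w_{i,\ell}-w_{i,\ell+1})\,r_\ell .
\]
Its \emph{load} at $X\in\{0,\dots,m\}$ is $L_i(r,X)=r_\ell$, where $\ell$ is the largest index with $p_{i,\ell}\le X$. Value and load are both linear in $r$. The \emph{profile} of a bundle $B$ for agent $i$ is the request $\bigl(|B\cap[p_{i,\ell}]|\bigr)_{\ell\in[k]}$. By \eqref{eq:layers}, its value to her is $v_i(B)$.

\begin{lemma}\label{lem:requests}
Let $r^1,\dots,r^n$ be requests of the agents that satisfy
\begin{equation}\label{eq:load}
 \sum_{i=1}^n L_i(r^i,X)\le X\qquad\text{for all }X\in\{0,\dots,m\}.
\end{equation}
Let $F$ be the set of agents whose requests are not integral. There is an allocation that gives value at least $\val_i(r^i)$ to every agent $i\notin F$ and, if $F\ne\varnothing$, to one agent $i\in F$. Every other agent $i$ receives more than $\val_i(r^i)-w_{i,1}$.
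\end{lemma}
\begin{proof}
Round every coordinate up for one agent of $F$, and round every coordinate down for the other agents of $F$. The results are again requests. Rounding down loses less than $\sum_\ell(w_{i,\ell}-w_{i,\ell+1})=w_{i,1}$ in value. Each inequality in \eqref{eq:load} contains exactly one term for the agent who is rounded up. Its other terms have not increased and are now integers, and $X$ is an integer. Hence \eqref{eq:load} still holds, and we may assume that all requests are integral.

For every $i$ and $\ell$, give agent $i$ a total of $r^i_\ell-r^i_{\ell-1}$ slots with deadline $p_{i,\ell}$. She has $L_i(r^i,X)$ slots with deadline at most $X$. Sort all slots by nondecreasing deadline and put good $j$ in the $j$-th slot. If that slot has deadline $X$, then $j\le X$ by \eqref{eq:load}. So agent $i$ receives at least $r^i_\ell$ goods from $[p_{i,\ell}]$ for every $\ell$, and \eqref{eq:layers} gives her value at least $\val_i(r^i)$. Leftover goods may go to anyone.
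\end{proof}

We also need a standard fact about vertices. The \emph{fractional mass} of a vector with entries in $[0,1]$ is the sum of those entries that are less than one.

\begin{lemma}\label{lem:vertex}
Consider variables in $[0,1]$ that are divided into blocks, where the sum of each block is a prescribed integer. Impose $d\ge1$ further linear inequalities. If this system is feasible, then it has a solution of fractional mass at most $d-1$.
\end{lemma}
\begin{proof}
Write the last inequality as $\varphi(y)\le C$, and let $y$ be a vertex that minimizes $\varphi$ over the polytope defined by all other constraints. Then $y$ solves the whole system. Suppose that $y$ has $s$ entries strictly between zero and one, and that they lie in $b$ blocks. If $s>b+d-1$, some nonzero change of these entries preserves all block sums and the left-hand sides of the first $d-1$ inequalities. A small multiple of this change can be made in either direction, which is impossible at a vertex. Thus $s-b\le d-1$. In a block with $s'\ge1$ such entries, their sum is an integer smaller than $s'$. Summing over the $b$ blocks bounds the fractional mass by $s-b$.
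\end{proof}

\section{The Algorithm}\label{sec:algorithm}

Fix an instance with $k$ common values and at most one free boundary, with index $f$. We may assume $k\ge2$, since an unused top level adds a common boundary equal to zero. All agents assign the same value to a request, so we write $\val$ for $\val_i$.

Let $q_i=p_{i,f}-p_{f-1}$ be the number of goods that agent $i$ values at exactly $w_f$. The \emph{demand} of a request $r$ is $e(r)=r_f-r_{f-1}$. Number the agents so that $q_1\ge\dots\ge q_n$, and put $q_{n+1}=0$. By \eqref{eq:layers}, the valuations decrease pointwise along this order. Therefore
\begin{equation}\label{eq:monotone}
 \mu_1\ge\mu_2\ge\dots\ge\mu_n .
\end{equation}

We divide the agents into groups of consecutive indices. The first agent of a group is its \emph{leader}, and agent $1$ is the first leader. Given a leader $h$, take an MMS partition of $h$, and let $b^{h,1},\dots,b^{h,n}$ be the profiles of its bundles for $h$. List them so that $e(b^{h,1})\ge\dots\ge e(b^{h,n})$, and put
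\[
 T_{h,s}=e(b^{h,1})+\dots+e(b^{h,s})\qquad(0\le s\le n).
\]
Thus $T_{h,0}=0$ and $T_{h,n}=q_h$. Let $g_h$ be the least $s\ge1$ with $q_{h+s}\le q_h-T_{h,s}$. It exists because $s=n+1-h$ qualifies. The group of $h$ is $\{h,\dots,h+g_h-1\}$, and $h+g_h$ is the next leader if it is at most $n$. By construction,
\begin{equation}\label{eq:group}
 q_{h+s}\ge q_h-T_{h,s}\quad(0\le s<g_h),
 \qquad\qquad
 q_{h+g_h}\le q_h-T_{h,g_h}.
\end{equation}

For example, suppose that $(q_1,q_2,q_3,q_4)=(4,2,0,0)$ and that the bundles of agent $1$ have demands $3,1,0,0$. Agent $2$ joins her group, because $2>4-3$. Once agent $1$ takes the bundle of demand three, agent $2$ can afford any other bundle. Agent $3$ starts a new group, because $0\le4-4$.

Each group now selects as many of its leader's profiles as it has members, possibly fractionally. There is a variable $y_{h,j}\in[0,1]$ for every leader $h$ and every $j\in[n]$, subject to
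\begin{equation}\label{eq:lp}
 \sum_{j=1}^n y_{h,j}=g_h\quad\text{for each leader }h,
 \qquad\qquad
 \sum_{h}\sum_{j=1}^n y_{h,j}\,b^{h,j}_\ell\le p_\ell\quad\text{for each }\ell\in[k]\setminus\{f\}.
\end{equation}
This system has no inequality for the free boundary.

\begin{algorithm}[!ht]
\caption{MMS allocation by shared partitions}\label{alg:main}
\begin{algorithmic}[1]
\Require An ordered instance with $k$ common values and at most one free boundary.
\State Sort the agents by nonincreasing $q_i$ and form the groups.
\State Find a solution $y$ of \eqref{eq:lp} with fractional mass at most $k-2$.
\For{each leader $h$}
  \State Turn $(y_{h,j})_{j\in[n]}$ into $g_h$ requests by Lemma~\ref{lem:split}.
  \State Give them to agents $h,\dots,h+g_h-1$ in order of nonincreasing demand.
\EndFor
\State Allocate the goods by Lemma~\ref{lem:requests}.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
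Consider an instance with $k$ common values $w_1>\dots>w_k>0$ and at most one free boundary.
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item If $k\le3$, then an MMS allocation exists.
\item If $k>3$, then there is an allocation in which all but at most $k-3$ agents receive their MMS, and every agent $i$ receives more than $\mu_i-w_1$.
\end{enumerate}
Algorithm~\ref{alg:main} finds such an allocation, in polynomial time for every fixed $k$.
\end{theorem}

\begin{corollary}\label{cor:three}
Let $a>b>c\ge0$, and suppose that all singleton values lie in $\{a,b,c\}$. If all agents have the same number of goods of value $a$, or all agents have the same number of goods of value $c$, then an MMS allocation exists.
\end{corollary}
\begin{proof}
In the first case the first boundary is common, and in the second case the second boundary is common. If $c=0$, there are only these two boundaries. If $c>0$, the third boundary equals $m$ for every agent.
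\end{proof}

\section{Sharing Partitions Across the Free Boundary}\label{sec:sharing}

We show that \emph{every} solution of \eqref{eq:lp} leads to requests that satisfy \eqref{eq:load}. This leaves us free to pick a solution with small fractional mass.

\subsection{From Selections to Requests}

\begin{lemma}\label{lem:split}
Let $y$ solve \eqref{eq:lp}, and let $h$ be a leader. There are $g_h$ requests with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item Each is a convex combination of $b^{h,1},\dots,b^{h,n}$, and their sum is $\sum_j y_{h,j}\,b^{h,j}$.
\item The number of nonintegral requests is at most the fractional mass of $(y_{h,j})_{j\in[n]}$.
\item For each $s\in[g_h]$, the $s$-th largest demand among them is at most $e(b^{h,s})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $j$ with $y_{h,j}=1$ contributes the request $b^{h,j}$; call $j$ its \emph{index}. For the $j$ with $0<y_{h,j}<1$, lay half-open intervals of lengths $y_{h,j}$ side by side in increasing order of $j$. Their total length is the fractional mass, which is an integer. Cut their union into pieces of length one. Each piece contributes the combination of the profiles $b^{h,j}$ weighted by the lengths of their overlaps with the piece. Its index is the least $j$ whose interval meets it. This proves (a) and (b).

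The profiles are listed by nonincreasing demand, so a request with index $j$ has demand at most $e(b^{h,j})$. Different pieces have different indices, since an interval shorter than one cannot contain the left endpoints of two pieces. Hence all $g_h$ indices are distinct. At most $s-1$ of them are smaller than $s$, so at most $s-1$ requests have demand above $e(b^{h,s})$. This proves (c).
\end{proof}

Let $r^i$ be the request that the algorithm gives to agent $i$. If her leader is $h$, then every profile $b^{h,j}$ has value at least $\mu_h$. Lemma~\ref{lem:split}(a) and \eqref{eq:monotone} therefore give
\begin{equation}\label{eq:value}
 \val(r^i)\ge\mu_h\ge\mu_i .
\end{equation}
Lemma~\ref{lem:split}(a) and \eqref{eq:lp} also give
\begin{equation}\label{eq:common}
 \sum_{i=1}^n r^i_\ell\le p_\ell\qquad\text{for every }\ell\in\{0,\dots,k\}\setminus\{f\}.
\end{equation}

\subsection{The Free Boundary Is Never Overloaded}

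The next lemma uses both inequalities in \eqref{eq:group}. The second one separates a group from all later groups, and the first one handles the members of the group itself.

\begin{lemma}\label{lem:suffix}
For every $j\in[n+1]$, we have $\sum_{i=j}^n e(r^i)\le q_j$.
\end{lemma}
\begin{proof}
We use backward induction on $j$. For $j=n+1$ both sides are zero. Let $j=h+s$, where $h$ is a leader and $0\le s<g_h$. By Lemma~\ref{lem:split}(c) and the order in which the requests are handed out, $e(r^{h+u})\le e(b^{h,u+1})$ for $0\le u<g_h$. So the agents $j,\dots,h+g_h-1$ have total demand at most $T_{h,g_h}-T_{h,s}$. By induction, the later agents have total demand at most $q_{h+g_h}$. Now \eqref{eq:group} yields
\[
 \sum_{i=j}^n e(r^i)\le T_{h,g_h}-T_{h,s}+q_{h+g_h}\le q_h-T_{h,s}\le q_j. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:feasible}
The requests $r^1,\dots,r^n$ satisfy \eqref{eq:load}.
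\end{lemma}
\begin{proof}
Fix $X$, and let $\ell$ be the largest index in $\{0,\dots,k\}\setminus\{f\}$ with $p_\ell\le X$.

Suppose first that $\ell\ne f-1$. If $\ell<k$, then $\ell+1\ne f$ and $p_{\ell+1}>X$, so every boundary with index above $\ell$ exceeds $X$. Thus each agent $i$ has load $r^i_\ell$, and the same is true if $\ell=k$. By \eqref{eq:common}, the total load is at most $p_\ell\le X$.

Now suppose that $\ell=f-1$. Every boundary with index above $f$ exceeds $X$. Hence agent $i$ has load $r^i_{f-1}+e(r^i)$ if $p_{i,f}\le X$, and load $r^i_{f-1}$ otherwise. If no agent has $p_{i,f}\le X$, then \eqref{eq:common} suffices again. Otherwise these agents form a set $\{j,\dots,n\}$. By \eqref{eq:common} and Lemma~\ref{lem:suffix}, the total load is at most $p_{f-1}+q_j=p_{j,f}\le X$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
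The profiles of a leader come from a partition of all goods, so $\sum_j b^{h,j}_\ell=p_\ell$ for every $\ell\ne f$. The group sizes add up to $n$. Hence $y_{h,j}=g_h/n$ is a solution of \eqref{eq:lp}. The system has $k-1$ inequalities, so Lemma~\ref{lem:vertex} provides a solution of fractional mass at most $k-2$. By Lemma~\ref{lem:split}(b), at most $k-2$ agents then have nonintegral requests.

By Lemma~\ref{lem:feasible}, we may apply Lemma~\ref{lem:requests}. All but at most $\max\{k-3,0\}$ agents receive at least the value of their requests, and the others lose less than $w_1$. Inequality~\eqref{eq:value} gives both claims. The running time is treated in Section~\ref{sec:implementation}.
\end{proof}

\section{A Counterexample with Five Values}\label{sec:five}

\begin{theorem}\label{thm:five}
There is an instance with four agents, sixteen goods, five common values and one free boundary that has no MMS allocation.
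\end{theorem}
\begin{proof}
The goods are of four kinds, with the following values. The weights in the last row serve only the analysis.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Kind & 1 & 2 & 3 & 4\\
\midrule
Number of goods & 3 & 6 & 4 & 3\\
Value to agents 1 and 2 & 183 & 160 & 120 & 222\\
Value to agents 3 and 4 & 181 & 160 & 120 & 222\\
\midrule
Weight & 9 & 8 & 6 & 11\\
\bottomrule
\end{tabular}
\end{center}
The five values are $222,183,181,160,120$. Agents 1 and 2 have boundaries $(3,6,6,12,16)$, and agents 3 and 4 have boundaries $(3,3,6,12,16)$. So only the second boundary is free.

Describe a bundle by the numbers $(x_1,x_2,x_3,x_4)$ of its goods of each kind. We first list the bundles of weight $33$, that is, the solutions of $9x_1+8x_2+6x_3+11x_4=33$. Reducing modulo three shows that $x_2+x_4$ is a multiple of three. It is at most four, so it is zero or three. If it is zero, then $3x_1+2x_3=11$, and $(x_1,x_3)$ is $(3,1)$ or $(1,4)$. If it is three, then $3x_1+2x_3=3-x_4$. This has no solution for $x_4=2$, and one solution for each $x_4\in\{0,1,3\}$. There are thus five such bundles.
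\begin{center}
\begin{tabular}{cccc}
\toprule
Bundle & $(x_1,x_2,x_3,x_4)$ & Value to agents 1 and 2 & Value to agents 3 and 4\\
\midrule
$A$ & $(3,0,1,0)$ & 669 & 663\\
$B$ & $(0,2,1,1)$ & 662 & 662\\
$C$ & $(1,3,0,0)$ & 663 & 661\\
$D$ & $(1,0,4,0)$ & 663 & 661\\
$E$ & $(0,0,0,3)$ & 666 & 666\\
\bottomrule
\end{tabular}
\end{center}
Both $(C,C,D,E)$ and $(A,B,B,B)$ are partitions of the goods. The first shows that $\mu_1=\mu_2\ge663$, and the second shows that $\mu_3=\mu_4\ge662$.

Suppose that there is an MMS allocation. For every agent, the value of a bundle exceeds twenty times its weight by at most $3\cdot3+3\cdot2=15$. A bundle of weight at most $32$ is therefore worth at most $655$ and satisfies nobody. The total weight is $132=4\cdot33$, so all four bundles have weight exactly $33$.

If one bundle is $A$, then the others contain no good of kind 1, so each is $B$ or $E$. They contain six goods of kind 2, so all three are $B$. Agent 1 or agent 2 then receives $662$, which is below her MMS.

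If no bundle is $A$, then exactly three bundles contain a good of kind 1, and each of these is $C$ or $D$. Agent 3 or agent 4 then receives $661$, which is below her MMS. Both cases are contradictory.
\end{proof}

\section{Personalized Values and Lexicographic Classes}\label{sec:personal}

When the levels differ across agents, one agent's bundles need not be acceptable to another, so partitions cannot be shared. With two levels per agent, we can instead bound all loads by a family of functions with two parameters.

\begin{theorem}\label{thm:personal}
Suppose that agent $i$ has singleton values in $\{0,b_i,a_i\}$, where $a_i>b_i>0$, and let $\theta_i$ be the number of goods that she values at $a_i$. If every agent who values some good at zero has $\theta_i=\max_j\theta_j$, then an MMS allocation exists and can be computed in polynomial time.
\end{theorem}
\begin{proof}
Let $\theta=\max_j\theta_j$. If $\theta=m$, then no agent has a zero-valued good. An agent with $\theta_i=m$ can then be described equally well as valuing every good at her lower level. So we may assume $\theta<m$.

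Agent $i$ has boundaries $\theta_i$ and $m_i$, where $m_i$ is the number of goods she values positively. Fix an MMS partition of hers. For each of its profiles $r=(r_1,r_2)$, define
\[
 \rho=\frac{r_1}{\theta_i},
 \qquad\qquad
 \eta=
 \begin{cases}
 (r_2-\rho\theta)/(m-\theta) & \text{if } m_i=m,\\[0.3em]
 (r_2-r_1)/(m_i-\theta) & \text{if } m_i<m.
 \end{cases}
\]
A fraction with denominator zero also has numerator zero, and we read it as $1/n$. In all cases $r_1=\rho\theta_i$. Over the $n$ bundles, the coordinates $r_1$ add up to $\theta_i$ and the coordinates $r_2$ add up to $m_i$. Since $m_i<m$ implies $\theta_i=\theta$, the numbers $\rho$ add up to one, and so do the numbers $\eta$.

We claim that, for all $X\in\{0,\dots,m\}$,
\begin{equation}\label{eq:charge}
 L_i(r,X)\le\Phi(X):=\rho\min\{X,\theta\}+\eta\max\{X-\theta,0\}.
\end{equation}
For $X<\theta_i$ the load is zero and $\Phi(X)=\rho X\ge0$. For $\theta_i\le X\le\theta$ the load is $r_1=\rho\theta_i\le\Phi(X)$; here we use that $r_2=r_1$ if $m_i=\theta$. It remains to consider $X>\theta$. If $m_i=m$, then $\Phi$ is affine on $[\theta,m]$, with $\Phi(\theta)=\rho\theta\ge r_1$ and $\Phi(m)=r_2\ge r_1$. This gives \eqref{eq:charge}, even when $\eta$ is negative. If $m_i<m$, then $\eta\ge0$, so $\Phi$ is nondecreasing, with $\Phi(\theta)=r_1$ and $\Phi(m_i)=r_2$. Again \eqref{eq:charge} follows.

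Let each agent choose a convex combination of her own $n$ profiles. Require that the resulting values of $\rho$ add up to at most one over all agents, and likewise for $\eta$. The uniform combinations meet both requirements. By Lemma~\ref{lem:vertex} with $d=2$, they can be met with fractional mass at most one. Then at most one agent combines several profiles. By linearity and \eqref{eq:charge}, the total load at $X$ is at most $\min\{X,\theta\}+\max\{X-\theta,0\}=X$. Each request has value at least $\mu_i$ to its agent $i$, so Lemma~\ref{lem:requests} gives an MMS allocation. The running time is treated in Section~\ref{sec:implementation}.
\end{proof}

Following \citet{teh2026}, a valuation is a \emph{lexicographic extension} of its lower part if the more valuable goods form classes of equal value, and one good of any such class is worth at least as much as all less valuable goods together. We use one fact from that paper \citep[Lemma~4.2]{teh2026}. Let $K$ consist of $n\ell+r$ goods of value $H$, where $0\le r<n$, and let $U$ consist of less valuable goods with $v(U)\le H$. Then
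\begin{equation}\label{eq:recursion}
 \MMS_n(v,K\cup U)=\ell H+\MMS_{n-r}(v,U).
\end{equation}

\begin{corollary}\label{cor:lex}
Suppose that every valuation is a lexicographic extension, and that the agents agree on the number of upper classes and on the size of each class, counted from the top. The values of these classes may differ across agents. If the lower parts satisfy the assumptions of Theorem~\ref{thm:main}(i) or of Theorem~\ref{thm:personal}, then an MMS allocation exists.
\end{corollary}
\begin{proof}
We use induction on the number of upper classes. If there are none, the relevant theorem applies. Otherwise, in the ordered instance, the top class is the same set $K$ for all agents. Let $U$ be the set of remaining goods, and write $|K|=n\ell+r$ with $0\le r<n$. Give $\ell+1$ goods of $K$ to each of $r$ agents, and $\ell$ goods to each of the others. By \eqref{eq:recursion}, the first $r$ agents receive their MMS, and each other agent $i$ needs a further $\MMS_{n-r}(v_i,U)$. The assumptions hold for these $n-r$ agents and the goods in $U$, so induction applies.
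\end{proof}

\section{Efficient Implementation}\label{sec:implementation}

For running times we assume rational values. An MMS partition of a valuation with $k$ levels can be found by dynamic programming over counts, as in \citet{nguyenrothe2023}. Let $w$ be the vector of levels, and let $c\in\{0,\dots,m\}^k$ record the number of goods at each level. Write $M_j(c)$ for the best minimum value of a partition of these goods into $j$ bundles. Then $M_1(c)=w\cdot c$, and
\[
 M_j(c)=\max_{0\le u\le c}\ \min\{w\cdot u,\ M_{j-1}(c-u)\},
\]
where $u$ ranges over integer vectors. The table takes $O(n(m+1)^{2k})$ operations for fixed $k$, and at most $n$ tables are needed.

System~\eqref{eq:lp} and the system in the proof of Theorem~\ref{thm:personal} each have at most $n^2$ variables. Their coefficients are rational numbers of polynomial size that depend only on counts of goods. The optimal vertex required by Lemma~\ref{lem:vertex} can therefore be found in polynomial time. Forming the groups, splitting the selections, filling the slots and returning to the original goods require only sorting and scanning.

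\section{Discussion}\label{sec:discussion}

Our proofs count inequalities. Two are harmless, since one becomes an objective and the other creates a single fractional agent, who can be rounded up. Sharing partitions removes the inequalities of one boundary, which is what allows a third positive value. At five values no argument can succeed, by Theorem~\ref{thm:five}.

The main open question is whether Corollary~\ref{cor:three} holds without any agreement on the counts. Our grouping does not extend directly to two free boundaries. Lemma~\ref{lem:suffix} gives the leader the request that is heaviest in the free class. With two free classes, the heaviest requests for the two classes may be different, and the leader can take only one of them. The corresponding question for values $\{0,b_i,a_i\}$, without the condition in Theorem~\ref{thm:personal}, is also not settled by our methods.

It would also be interesting to decide the case $k=4$ with one free boundary. A counterexample would show that Theorem~\ref{thm:main} is tight at $k=4$, and an existence proof would show that Theorem~\ref{thm:five} uses the fewest values possible for such instances.

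\subsection*{Declaration of generative AI use}

The results, proofs and text of this paper were produced by an AI system.

\end{document}
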